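\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Nahm Pole As A Removable Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
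Mazzeo and Witten proved that the Nahm pole boundary condition for the Kapustin--Witten equations is elliptic, that solutions have asymptotic expansions at the boundary, and that the model solution on a half-space is unique. We give a simpler proof of these results, for every Nahm pole and in both four and five dimensions. When the distance to the boundary is regarded as the radius in an auxiliary Euclidean space, the linearized operator becomes a Dirac operator with smooth coefficients, and the boundary condition says that the equation holds across the axis. Interior elliptic theory then takes the place of the edge calculus. Uniqueness comes from a Weitzenbock formula whose flux is gauge-invariant and quadratic in the deviation from the model.
\end{abstract}

\section{Introduction}

Fix a compact Lie group $G$ and an invariant inner product on its Lie algebra $\fg$. A homomorphism $\varrho:\mathfrak{su}(2)\to\fg$ is the same thing as a triple $\ft_1,\ft_2,\ft_3\in\fg$ with $[\ft_a,\ft_b]=\ep_{abc}\ft_c$. Every such triple gives a solution $\phi_a=\ft_a/y$ of Nahm's equations \cite{Nahm},
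\begin{equation}
\frac{\dd\phi_a}{\dd y}+\frac12\ep_{abc}[\phi_b,\phi_c]=0 .
\end{equation}
It therefore also gives a solution
\begin{equation}\label{pole}
A=0,\qquad \phi=\frac{\ft_a\,\dd x^a}{y}
\end{equation}
of the Kapustin--Witten (KW) equations \cite{KW}
\begin{equation}\label{kw}
F-\phi\wedge\phi+\star\,\dd_A\phi=0,\qquad \dd_A\star\phi=0
\end{equation}
on the half-space $y>0$ in $\R^4$. The Nahm pole boundary condition \cite{GW} asks a solution to resemble (\ref{pole}) near the boundary. Together with its counterpart for the Haydys--Witten equations in five dimensions \cite{Haydys,W}, it underlies Witten's approach to the Jones polynomial and Khovanov homology.

The foundations were laid by Mazzeo and Witten \cite{MW}, who obtained two main results. One is ellipticity: the linearization on the half-space is invertible on suitable weighted spaces, the linearization on a compact manifold is Fredholm, and solutions of the linear and nonlinear equations are polyhomogeneous. The other is that (\ref{pole}) is the only solution on the half-space that obeys the boundary condition and approaches (\ref{pole}) quickly enough at infinity. Their proof rests on the edge calculus \cite{M} and, when $\varrho$ has a nonzero commutant, on its extension to boundary problems \cite{MV}.

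We prove both results without either theory. The linearization about (\ref{pole}) splits into blocks, each with a single pair of indicial roots $\pm J$. Since these roots come from representations of $\mathfrak{su}(2)$, the number $m=2J+1$ is a positive integer. If we read $y$ as the radius in $\R^m$, the block becomes the rotation-invariant part of a constant coefficient Dirac operator on $\R^3\times\R^m$, and the boundary disappears. For $J=0$ this is just reflection in the boundary, so the modes that need the most work in \cite{MW} are treated along with all the others.

The closest earlier alternative is Taubes's account \cite{T} of the Fredholm theory from first principles, by Hardy inequalities and Bochner formulas. It concerns the linear operator for $G=SU(2)$ with target the unweighted space $L^2$, and it also allows the knot singularities of \cite{MW2}. The anticommutation that we use in section \ref{roots} can be seen in the Clifford algebra form of the operator given there. Taubes \cite{T2} has also characterized (\ref{pole}) among $SU(2)$ solutions with a translation symmetry. Later studies of the expansions, such as \cite{He}, take the regularity theorem of \cite{MW} as their starting point.

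Several ingredients below are borrowed. Reading a Bessel-type singularity as an axis is the idea of Weinstein's axially symmetric potential theory \cite{Wei}; see also \cite{MS,CS}. Proposition \ref{weights} is a variant of the inequalities of Stein and Stein--Weiss \cite{S,SW}. Our Weitzenbock formula is that of \cite{MW} with a divergence-free term added to the flux. Obtaining an expansion from tangential regularity and an ordinary differential equation is a standard procedure, used in \cite{MW} and, for scalar equations, in \cite{HX}.

From analysis we assume interior $L^p$ and Schauder estimates and three textbook facts \cite{Stein,Taylor}. An elliptic operator with smooth coefficients has a properly supported pseudodifferential parametrix. An operator of order $0$ is locally bounded on $H^k$ and on $C^{k,\gamma}$, $0<\gamma<1$. Finally, in dimension $N\geq2$, the kernel of an operator of order $-\theta\in[-1,0]$ obeys
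\begin{equation}\label{kernel}
|\nabla^iK(p,p')|\leq C_i|p-p'|^{\theta-N-i}.
\end{equation}

Uniqueness is proved in section \ref{uniq} and ellipticity on the half-space in section \ref{half}. Section \ref{compact} contains the Fredholm and regularity theorems. We do not discuss knots or the value of the index.

\section{Uniqueness On A Half-Space}\label{uniq}

We begin with the Weitzenbock formula, then find the indicial roots and state the boundary condition. The uniqueness theorem is proved here for solutions that have an expansion at the boundary. That expansion is supplied in section \ref{regularity}, which does not depend on the uniqueness theorem.

\subsection{The Equations In Four And Five Dimensions}

Let $a,b,c$ run over $1,2,3$ and $\mu,\nu$ over $0,1,2,3$. Repeated indices are summed, as are indices inside a squared norm. Define antisymmetric $4\times4$ matrices $\eta^a$ by $\eta^a_{bc}=\ep_{abc}$ and $\eta^a_{b0}=\delta_{ab}$, so that
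\begin{equation}\label{eta}
\eta^a\eta^b=-\delta_{ab}-\ep_{abc}\eta^c .
\end{equation}
For a connection $A$ on $\R^4\times\R_+$ and three $\fg$-valued fields $\phi_a$, put
\[
F_a=\tfrac12\eta^a_{\mu\nu}F_{\mu\nu},\qquad E_\mu=F_{y\mu},\qquad P_a=\tfrac12\ep_{abc}[\phi_b,\phi_c].
\]
The five-dimensional equations are
\begin{equation}\label{hw}
D_y\phi_a+P_a=F_a,\qquad E_\mu=\eta^a_{\mu\nu}D_\nu\phi_a .
\end{equation}
For fields independent of $x^0$, with $A_0$ renamed $\phi_y$, these are exactly (\ref{kw}). We treat the two cases together and write $d=3$ or $4$ for the dimension of the boundary.

\subsection{A Weitzenbock Formula With Quadratic Flux}

Consider any solution of (\ref{hw}). The Bianchi identity gives $D_yF_a=\eta^a_{\mu\nu}D_\mu E_\nu$, and hence
\begin{equation}\label{one}
\del_y\ip{\phi_a}{F_a}-\del_\mu\big(\eta^a_{\mu\nu}\ip{\phi_a}{E_\nu}\big)=|F_a|^2+|E_\mu|^2-\ip{P_a}{F_a}.
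\end{equation}
Next we differentiate $S_\mu=\ep_{abc}\eta^c_{\mu\nu}\ip{\phi_a}{D_\nu\phi_b}$. By (\ref{eta}) and (\ref{hw}),
\[
|E_\mu|^2=|D_\mu\phi_a|^2+\ep_{abc}\eta^c_{\mu\nu}\ip{D_\mu\phi_a}{D_\nu\phi_b}.
\]
Also $\ep_{abc}\ip{\phi_a}{[\xi,\phi_b]}=-2\ip{P_c}{\xi}$ for any $\xi\in\fg$. Commuting covariant derivatives, we get
\begin{equation}\label{two}
\del_\mu S_\mu=\Theta_y,\qquad
\del_yS_\mu=-\Theta_\mu+\del_\nu\big(\ep_{abc}\eta^c_{\mu\nu}\ip{\phi_a}{D_y\phi_b}\big),
\end{equation}
where
\begin{align*}
\Theta_y&=|E_\mu|^2-|D_\mu\phi_a|^2-2\ip{P_a}{F_a},\\
\Theta_\mu&=2\eta^a_{\mu\nu}\ip{P_a}{E_\nu}-2\ep_{abc}\eta^c_{\mu\nu}\ip{D_y\phi_a}{D_\nu\phi_b}.
\end{align*}
Since $\eta^c$ is antisymmetric, (\ref{two}) implies $\del_y\Theta_y+\del_\mu\Theta_\mu=0$. Now define a vector field $V$ by
\[
V_y=2\ip{\phi_a}{F_a}+y\Theta_y,\qquad V_\mu=-2\eta^a_{\mu\nu}\ip{\phi_a}{E_\nu}-2S_\mu+y\Theta_\mu .
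\]
Its divergence is twice (\ref{one}) minus $\Theta_y$, that is,
\begin{equation}\label{weitz}
\operatorname{div}V=\cE,\qquad \cE=2|F_a|^2+|E_\mu|^2+|D_\mu\phi_a|^2 .
\end{equation}

The purpose of the term $y\Theta$ is to cancel the pole in $\phi$. In terms of $Z_a=\phi_a-yP_a$, which vanishes for the solution (\ref{pole}), we have $\phi_a+yD_y\phi_a=Z_a+yF_a$, and so
\begin{equation}\label{flux}
\begin{aligned}
V_y&=2\ip{Z_a}{F_a}+y\big(|E_\mu|^2-|D_\mu\phi_a|^2\big),\\
V_\mu&=-2\eta^a_{\mu\nu}\ip{Z_a}{E_\nu}-2\ep_{abc}\eta^c_{\mu\nu}\ip{Z_a+yF_a}{D_\nu\phi_b}.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{fluxbound}
|V|\leq C\big(|Z|\,\cE^{1/2}+y\,\cE\big).
\end{equation}

\subsection{Quaternions And The Indicial Roots}\label{roots}

Write $A=a$ and $\phi_a=\ft_a/y+\varphi_a$. When a gauge condition is needed, we use that of \cite{MW},
\begin{equation}\label{gauge}
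\del_ya_y+\del_\mu a_\mu+[\ft_a,\varphi_a]/y=0 .
\end{equation}
Let $e_1,e_2,e_3$ be the imaginary quaternion units, with $e_1e_2=e_3$. We collect the fluctuations into a pair $\psi=(u,v)$ of $\fg\otimes\HH$-valued functions,
\[
u=a_0-a_be_b,\qquad v=a_y-\varphi_be_b .
\]
Let $T=e_a[\ft_a,\cdot\,]$, with $e_a$ acting by left multiplication. Multiplying out the quaternions shows that the second equation of (\ref{hw}) is
\begin{equation}\label{ueq}
\del_yu-\del_0v+(\del_bv)e_b-Tu/y=\text{quadratic terms},
\end{equation}
while the first, together with (\ref{gauge}), is
\begin{equation}\label{veq}
\del_yv+\del_0u+(\del_bu)e_b+Tv/y=\text{quadratic terms}.
\end{equation}
The quadratic terms are commutators of components of $\psi$, with constant coefficients. We abbreviate this system as
\begin{equation}\label{L0}
\cL_0\psi=Q(\psi),\qquad \cL_0=\del_y+B-\frac{\Lambda}{y},\qquad \Lambda(u,v)=(Tu,-Tv),
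\end{equation}
where $B$ contains the $x$ derivatives. The operator $B$ is formally self-adjoint and $B^2=-\del_\mu\del_\mu$. It exchanges $u$ and $v$ and involves only right multiplication, so it anticommutes with $\Lambda$.

The indicial roots are the eigenvalues of $\Lambda$. The matrix $T$ is symmetric, and $e_ae_b=-\delta_{ab}+\ep_{abc}e_c$ gives
\[
T^2-T=-[\ft_a,[\ft_a,\cdot\,]].
\]
On the part of $\fg$ that has spin $j$ under $\varrho$, the right side equals $j(j+1)$. So if $j>0$, each eigenvalue of $T$ there is $j+1$ or $-j$. The spin $0$ part is the commutant $\fc$ of $\varrho$, and on it $T=0$.

\subsection{Two Forms Of The Boundary Condition}\label{bc}

The general Nahm pole condition depends on $\varrho$ and on a subalgebra $\fh\subset\fc$. Let $\fh^\perp$ be the orthocomplement of $\fh$ in $\fc$. Let $\sigma_0$ be the sign of $T$ where $T\neq0$, and let it be $+1$ on $\fh\otimes\HH$ and $-1$ on $\fh^\perp\otimes\HH$. Set $\sigma(u,v)=(\sigma_0u,-\sigma_0v)$ and $J=|\Lambda|$. Then
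\begin{equation}\label{algebra}
\Lambda=\sigma J,\qquad \sigma^2=1,\qquad \sigma B=-B\sigma,\qquad JB=BJ,\qquad \operatorname{spec}J\subset\tfrac12\mathbb Z_{\geq0}.
\end{equation}
We write $\psi_\pm$ for the parts of $\psi$ on which $\sigma=\pm1$, and $J_0$ for the least eigenvalue of $J$. If $\fc\neq0$ then $J_0=0$. If $\fc=0$, as for a principal embedding, then all spins are integers, because distinguished nilpotent elements are even \cite[\S5.7]{Carter}; in that case $J_0=1$.

The weak form of the boundary condition is
\begin{equation}\label{weak}
y^J\psi_-(\cdot,y)\longrightarrow0\quad\text{as a distribution in $x$ when $y\to0$.}
\end{equation}
On the kernel of $J$ it says that the $\fh^\perp$ part of $u$ and the $\fh$ part of $v$ vanish at $y=0$. This is the condition $\mathcal B_\fh=0$ of \cite[\S5.4]{MW}. On the other components we will see that it follows from the growth restrictions imposed in \cite{MW}.

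For the strong form, let $\cA^\alpha$ consist of the fields for which every derivative $(y\del_y)^i\del_x^I\psi$ is $O(y^\alpha)$, locally uniformly in $x$. By a \emph{finite expansion} we mean a finite sum of terms $y^\lambda(\log y)^n c(x)$ with $c$ smooth. A field is \emph{polyhomogeneous} if, for every $\alpha$, it equals a finite expansion modulo $\cA^\alpha$. The strong form of the boundary condition \cite[\S2.4]{MW} is:
\begin{itemize}
\item[(N)] Near each boundary point there is a gauge in which $\psi$ is polyhomogeneous and continuous up to $y=0$, with $a_\mu\in\fh$ and $\varphi_a\in\fh^\perp$ at $y=0$.
\end{itemize}
This gauge need not obey (\ref{gauge}). Theorem \ref{reg} will show that (N) holds for every solution of (\ref{L0}) that obeys the growth restrictions of \cite{MW} and the vanishing condition on the kernel of $J$.

\subsection{The Vanishing Argument}

Let $r=(|x|^2+y^2)^{1/2}$.

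\begin{theorem}\label{unique}
Let $(A,\phi)$ solve (\ref{hw}) on $\R^d\times\R_+$ and obey (N), for any $\varrho$ and $\fh$. Suppose that in some gauge, as $r\to\infty$,
\begin{equation}\label{decay}
|\psi|=o\big(r^{-(d-1)/2}\big),\qquad |F|+|D_\mu\phi_a|=o\big(r^{-(d+1)/2}\big).
\end{equation}
Then $(A,\phi)$ is gauge-equivalent to the Nahm pole solution.
\end{theorem}

For $d=3$ these are the rates $o(1/r)$ and $o(1/r^2)$ of \cite[\S2.5]{MW}. In that case the second bound need only be assumed for the four-dimensional curvature and the tangential derivatives $D_b\phi$, since (\ref{hw}) expresses the remaining components in terms of these.

Near the boundary, (N) and (\ref{ueq}) give $(\del_y-T/y)u=O(1)$. Consider a component of $u$ orthogonal to $\fc\otimes\HH$, with $T=\lambda$. It obeys $\del_y(y^{-\lambda}u)=O(y^{-\lambda})$, and either $\lambda<0$ or $\lambda\geq3/2$. Integrating from $0$ in the first case and from a fixed height in the second, we find that it is $O(y)$. Thus $[a_\mu,\ft_a]/y$ is bounded. It follows that $D_\mu\phi_a$, $E_\mu$ and $\cE$ are locally bounded up to $y=0$. At $y=0$, the field $Z_a$ equals $\varphi_a\in\fh^\perp$, while $F_a\in\fh$ because $\fh$ is a subalgebra. By (\ref{flux}), $V_y\to0$ locally uniformly as $y\to0$.

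At infinity, $|Z|\leq C(|\varphi|+y|\varphi|^2)\leq C|\varphi|$, so (\ref{fluxbound}) and (\ref{decay}) give $|V|=o(r^{-d})$, uniformly down to the boundary. Integrate (\ref{weitz}) over $\{y>\ep,\ r<R\}$ and let first $\ep\to0$ and then $R\to\infty$. The result is $\cE=0$.

Since $E_\mu=0$, the Bianchi identity makes $|F_{\mu\nu}|$ independent of $y$, so $F=0$ by (\ref{decay}). When $d=3$, the equation $D_y\phi_y=E_0=0$ gives $\phi_y=0$ in the same way. In a gauge with $A=0$, the $\phi_a$ now depend only on $y$ and obey $\del_y\phi_a=-P_a$. Letting $|x|\to\infty$ at fixed $y$ in (\ref{decay}) shows that the triple $\phi_a(y)$ lies on the compact $G$-orbit of $\ft_a/y$. Hence $P_a=\phi_a/y$, so $y\phi_a$ is constant and conjugate to $\ft_a$. This proves the theorem.

If (N) holds in a single gauge, the equivalence is by a gauge transformation allowed at the boundary. Indeed, write $A=g^{-1}\dd g$ and $\phi_a=g^{-1}\ft_ag/y$. Since $\psi$ is locally bounded, $g$ extends to $y=0$ and commutes there with the $\ft_a$. We may therefore normalize $g(0)=1$, and then $g^{-1}\del_\mu g\in\fh$ keeps its boundary values in the subgroup generated by $\fh$.

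\section{The Linear Problem On A Half-Space}\label{half}

By (\ref{algebra}), $\cL_0$ preserves each eigenspace of $J$. We call these eigenspaces blocks, and we work on one block at a time, regarding $J$ as a number.

\subsection{Turning The Boundary Into An Axis}\label{lift}

In this subsection $x$ ranges over a manifold $W$, which may be $\R^d$ or closed. We use only (\ref{algebra}) and the fact that $B^2$ has the symbol of the Laplacian.

Put $m=2J+1$, let $z\in\R^m$, and set $y=|z|$. On fields over $W\times\R^m$ with coefficients in $\wedge^*\R^m$, consider
\begin{equation}
\cP=B+\sigma(\dd_z+\dd_z^*).
\end{equation}
This operator has smooth coefficients everywhere, including on the axis $z=0$. It is elliptic, since $\cP^2=B^2-\sum_i\del_{z_i}^2$. It maps $\cS^+$ to $\cS^-$, where $\cS^\pm$ is the subbundle on which $\sigma(-1)^{\deg}=\pm1$, and it commutes with $O(m)$.

An $O(m)$-invariant form on $\R^m\setminus\{0\}$ is a radial function plus a radial multiple of $\dd y$. So, away from the axis, the invariant sections of $\cS^+$ and $\cS^-$ are precisely those of the form
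\begin{equation}
\psi^\sharp=y^{-J}(\psi_++\psi_-\,\dd y),\qquad f^\flat=y^{-J}(f_-+f_+\,\dd y).
\end{equation}
Write $\psi_+=y^Jg$ and $\psi_-=y^Jh$. Since $\dd_z^*(h\,\dd y)=-\del_yh-(m-1)h/y$ and $m-1=2J$,
\begin{equation}\label{intertwine}
\cP\psi^\sharp=\Big(\del_yh+\frac{2J}{y}h+Bg\Big)+(\del_yg+Bh)\,\dd y=(\cL_0\psi)^\flat\qquad(z\neq0).
\end{equation}
The boundary condition is exactly what is needed to extend this identity across the axis.

\begin{prop}\label{remove}
Let $\psi$ be locally $H^1$ for $y>0$, and let $y^J\psi$ and $y^J\cL_0\psi$ be locally integrable up to $y=0$. Then $b=\lim_{y\to0}y^J\psi_-$ exists as a distribution on $W$, and
\begin{equation}\label{delta}
\cP\psi^\sharp=(\cL_0\psi)^\flat+|S^{m-1}|\,b(x)\,\delta(z)\qquad\text{on }W\times\R^m .
\end{equation}
\end{prop}

Let $f=\cL_0\psi$. We have $\del_y(y^J\psi_-)=y^J(f_--B\psi_+)$. After pairing with a test section on $W$, the right side is integrable in $y$, so $b$ exists. The hypotheses also say that $\psi^\sharp$ and $f^\flat$ are locally integrable, since the radial measure is $y^{2J}\dd y$.

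Both sides of (\ref{delta}) are invariant, so it is enough to test against an invariant smooth section $\Xi=\xi_-+\xi_+\,\dd y$ of compact support. Here $\xi_-$ is smooth up to $y=0$, and $\xi_+=O(y)$ because an invariant one-form vanishes at the origin. Integration by parts gives
\[
\int_{y>\ep}\big(\ip{\psi^\sharp}{\cP^\dagger\Xi}-\ip{f^\flat}{\Xi}\big)
=|S^{m-1}|\;\ep^J\int_{W\times\{\ep\}}\big(\ip{\psi_-}{\xi_-}+\ip{\psi_+}{\xi_+}\big).
\]
The first term on the right tends to $|S^{m-1}|\ip{b}{\xi_-(\cdot,0)}$. The second is bounded by $\ep$ times an integrable function of $\ep$, so it tends to zero along a sequence. This proves (\ref{delta}).

\subsection{Weighted Spaces}

For a point $p$ off the axis, let $U_p$ be the ball about $p$ of radius $y(p)/8$. Let $|\Psi|_k(p)$ be the $H^k$ or $C^{k,\gamma}$ norm of $\Psi$ on $U_p$, computed after dilating $U_p$ to unit size. Taking $q=2$ in the Sobolev case and $q=\infty$ in the H\"older case, we define
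\begin{equation}
\|\Psi\|_{Y^k_s}=\big\|\,y^{-s}|\Psi|_k\,\big\|_{L^q(y^{-m}\dd x\,\dd z)} .
\end{equation}
Using the tripled balls $3U_p$ gives an equivalent norm. The same definition on $W\times\R_+$, with weight $y^{-\alpha}$ and measure $\dd x\,\dd y/y$, gives a space $X^k_\alpha$. These are the spaces of \cite{MW}:
\[
X^k_\alpha=y^{\alpha+1/2}H^k_0\qquad\text{or}\qquad X^k_\alpha=y^\alpha\mathcal C^{k,\gamma}_0 ,
\]
where the subscript $0$ means that derivatives are taken with $y\del_x$ and $y\del_y$. Unless we say otherwise, our statements apply to both scales.

The maps $\sharp$ and $\flat$ identify $X^k_\alpha$ with the invariant part of $Y^k_{\alpha-J}$. Elements of $Y^0_s$ are locally integrable if $s>-m$, and compactly supported smooth sections belong to $Y^k_s$ if $s<0$. We also note that
\begin{equation}\label{auto}
\psi\in X^1_\alpha\ \text{with}\ \alpha>-J\quad\Longrightarrow\quad\psi\ \text{obeys (\ref{weak})}.
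\end{equation}
For Proposition \ref{remove} applies to such a $\psi$, and if $b\neq0$, the pairing of $\psi$ with some test section would have size $y^{-J}$, which $X^0_\alpha$ does not allow.

The only weighted estimate that we need is the following. Let $N=d+m$.

\begin{prop}\label{weights}
Let $K$ be a pseudodifferential operator on $\R^d\times\R^m$ of order $-\theta\in[-1,0]$ with compactly supported kernel, or else convolution with a first ($\theta=1$) or second ($\theta=0$) derivative of the Newton potential. If $-m<s$ and $s+\theta<0$, then $K:Y^k_s\to Y^k_{s+\theta}$ is bounded.
\end{prop}

To estimate $K\Psi$ on $U_p$, split $\Psi$ by a cutoff that equals $1$ on $2U_p$ and is supported in $3U_p$. When $U_p$ is dilated to unit size, $y(p)^{-\theta}K$ becomes an operator whose symbol obeys the homogeneous estimates of order $-\theta$, uniformly in $p$. Its high-frequency part has order at most $0$ and its low-frequency part has a smooth kernel. So the near part of $\Psi$ contributes at most $Cy^\theta$ times the dilated norm of $\Psi$ on $3U_p$, which is the required bound.

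Write $p=(x,z)$, $p'=(x',z')$ and $y'=|z'|$. By (\ref{kernel}), the far part contributes to $|K\Psi|_k(p)$ at most
\[
M(p)=C\int\big(y+y'+|x-x'|\big)^{\theta-N}|\Psi(p')|\,\dd p' .
\]
Since $\theta<m$, the integral of this kernel over $x'$ is $C(y+y')^{\theta-m}$. Let $n(y)$ and $\tilde n(y)$ be the $L^q$ norms of $y^{-s}\Psi$ and $y^{-s-\theta}M$ over $\R^d\times\{|z|=y\}$, the sphere having total measure $1$. Young's inequality in $x$ gives
\[
\tilde n(y)\leq C\int_0^\infty \tau^{s+m}(1+\tau)^{\theta-m}\,n(\tau y)\,\frac{\dd\tau}{\tau}.
\]
The factor multiplying $n$ is integrable against $\dd\tau/\tau$, because $s+m>0$ and $s+\theta<0$. Hence $\|\tilde n\|\leq C\|n\|$ in $L^q(\dd y/y)$, and the proposition follows.

\subsection{Ellipticity}

The two parts of the next theorem are the definitions of ellipticity adopted in \cite[Definitions 5.1 and 5.5]{MW}. The first applies when $\fc=0$ and the second when $\fc\neq0$.

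\begin{theorem}\label{elliptic}
Let $W=\R^d$.
\begin{itemize}
\item[(a)] If $|\lambda_0|<J_0$, then $\cL_0:y^{\lambda_0+1/2}H^1_0\to y^{\lambda_0-1/2}L^2$ is an isomorphism.
\item[(b)] Let $-1/2<\lambda_0<0$ and $0\neq\zeta\in\R^d$. The map $w\mapsto w_-(0)$ is an isomorphism from the space of $w\in y^{\lambda_0+1/2}L^2(\R_+)$ with $\cL_0(e^{i\zeta\cdot x}w)=0$ onto the (complexified) subspace where $J=0$ and $\sigma=-1$.
\end{itemize}
\end{theorem}

On a block with $J>0$, let $\psi$ be a null vector in (a), or let $\psi=e^{i\zeta\cdot x}w$ in (b). In both cases $-J<\lambda_0<J$. By (\ref{auto}), applied locally, and (\ref{delta}), $\cP\psi^\sharp=0$ on all of $\R^N$, so $\psi^\sharp$ is harmonic. Put $s=\lambda_0-J\in(-m,0)$. On a ball of fixed center and large radius $R$,
\[
\int y^{-2s-m}|\psi^\sharp|^2=O(R^d),\qquad \int y^{2s+m}=O(R^{d+2s+2m}).
\]
By the Cauchy--Schwarz inequality, the mean of $|\psi^\sharp|$ over the ball is $O(R^s)$. The mean value property now gives $\psi=0$.

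For surjectivity in (a), let $\cG=\cP\Delta^{-1}$, where $\Delta=\cP^2$ and $\Delta^{-1}$ is the Newton potential. This time put $s=\lambda_0-1-J$. The conditions $-m<s$ and $s+1<0$ are exactly $|\lambda_0|<J$. Proposition \ref{weights}, applied to $\cG$ and $\nabla\cG$, shows that $\cG:Y^0_s\to Y^1_{s+1}$ is bounded. It commutes with $O(m)$, and $\cP\cG=1$ on the dense set of test sections. By (\ref{intertwine}) it gives a right inverse of $\cL_0$.

There remains the block $J=0$ in (b), where the equation is $w'+B(\zeta)w=0$. Since $B(\zeta)^2=|\zeta|^2$ and $B(\zeta)$ anticommutes with $\sigma$, the decaying solutions are $e^{-|\zeta|y}\big(c+B(\zeta)c/|\zeta|\big)$, with $c$ any vector obeying $\sigma c=-c$. This completes the proof.

\section{Analysis On A Compact Manifold}\label{compact}

\subsection{The Operator Near The Boundary}

Let $M$ be a compact oriented Riemannian four-manifold with boundary $W$, and let $y$ be the distance to $W$ in a collar, extended positively to the interior. In five dimensions $M$ is instead the product of a closed four-manifold with an interval, and $\phi$ is a self-dual two-form on the first factor. Fix a background $(A_{(0)},\phi_{(0)})$, smooth in the interior and with a Nahm pole. This means that in suitable local gauges and orthonormal frames it differs from (\ref{pole}) by bounded polyhomogeneous terms. Now $\fh\subset\fc$ are smooth bundles over $W$.

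Impose the covariant version of (\ref{gauge}) relative to this background. The equations for the fluctuation take the form
\begin{equation}\label{nonlinear}
\cL\psi=f+Q(\psi),
\end{equation}
where $f=0$ if the background is a solution. In an orthonormal frame $\cL$ has the symbol of (\ref{L0}), so it is elliptic in the interior. Its coefficient of $1/y$ at the boundary is also that of (\ref{L0}). Using a partition of unity, choose an operator $B$ on $W$ that has the tangential symbol of $\cL$ at $y=0$ and obeys (\ref{algebra}). In the collar we then have
\begin{equation}
\cL=\cL_0+R,\qquad \cL_0=\del_y+B-\Lambda/y,\qquad R=R_0+R^\mu\,y\del_\mu ,
\end{equation}
with $R_0,R^\mu$ bounded and polyhomogeneous. Thus $R:X^{k+1}_\alpha\to X^k_\alpha$ loses no weight. Interior estimates on the balls $U_p$ give
\begin{equation}\label{interior}
\|\psi\|_{X^{k+1}_\alpha}\leq C\big(\|y\cL\psi\|_{X^k_\alpha}+\|\psi\|_{X^0_\alpha}\big).
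\end{equation}

\subsection{The Basic Estimate}

\begin{prop}\label{basic}
On a block of $\cL_0$, let $-1-J<\alpha\leq\beta\leq\alpha+1$ and $\beta<J$. Consider fields on $W\times\R_+$ supported in $y\leq1$.
\begin{itemize}
\item[(a)] If $\psi\in X^{k+1}_\alpha$ obeys (\ref{weak}) and $\cL_0\psi\in X^k_\alpha$, then
\[
\|\psi\|_{X^{k+1}_\beta}+\|\del_x\psi\|_{X^k_\alpha}\leq C\big(\|\cL_0\psi\|_{X^k_\alpha}+\|\psi\|_{X^0_\alpha}\big).
\]
\item[(b)] There is a bounded operator $\cG_0:X^k_\alpha\to X^{k+1}_\beta$, whose values obey (\ref{weak}) and are supported in $y\leq2$, such that on $X^k_\alpha$ the operator $\del_x\cG_0$ is bounded and $\cL_0\cG_0-1$ is compact.
\end{itemize}
\end{prop}

Take an ordinary parametrix $\cG$ for $\cP$ on $W\times\R^m$, with kernel supported within distance $1$ of the diagonal, and average it over $O(m)$. Then $\cG\cP=1-K_1$ and $\cP\cG=1-K_2$, where $K_1,K_2$ have smooth kernels. Put $s=\alpha-J$ and $\theta=\beta-\alpha$. Our hypotheses say that $-m<s$, $0\leq\theta\leq1$ and $s+\theta<0$. Proposition \ref{weights}, in coordinate charts, shows that $\cG:Y^k_s\to Y^k_{s+\theta}$ and $\nabla\cG:Y^k_s\to Y^k_s$ are bounded. As $y$ is bounded, $\cG$ therefore maps $Y^k_s$ to $Y^{k+1}_{s+\theta}$. The operators $K_i$ map $Y^0_s\subset L^1$ compactly into every $C^l$, and hence into each of these spaces.

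In (a), Proposition \ref{remove} gives $\psi^\sharp=\cG(\cL_0\psi)^\flat+K_1\psi^\sharp$, and the estimate follows. In (b), the section $\cG f^\flat$ is invariant and integrable, so we may define $\cG_0$ by $(\cG_0f)^\sharp=\cG f^\flat$. Since $\cP\cG f^\flat=f^\flat-K_2f^\flat$ is also integrable, there is no delta function in (\ref{delta}), and $\cG_0f$ obeys (\ref{weak}). This proves the proposition.

We call $\alpha$ \emph{admissible} if $-1-J_0<\alpha<J_0$. Proposition \ref{basic} then applies to all blocks at once, for any $\beta$ with
\begin{equation}\label{beta}
\alpha\leq\beta\leq\alpha+1,\qquad\beta<J_0 .
\end{equation}
Because it gains a full tangential derivative, it can be iterated. We use local frames in which $\Lambda$ and $\sigma$ are constant.

\begin{prop}\label{tangential}
Let $\alpha$ be admissible, let $\beta$ obey (\ref{beta}), and let $0\leq\ell\leq k$. Suppose that, locally near a boundary point, $\psi\in X^0_\alpha$ obeys (\ref{weak}) and $\del_x^I\cL\psi\in X^{k-|I|}_\alpha$ for $|I|\leq\ell$. Then, locally in the same neighborhood and for $|I|\leq\ell$,
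\[
\del_x^I\psi\in X^{k+1-|I|}_\beta,\qquad \del_x\del_x^I\psi\in X^{k-|I|}_\alpha .
\]
\end{prop}

Suppose that the tangential derivatives of $\psi$ of order at most $i\leq\ell$ lie in $X^{k+1-i}_\alpha$. For $i=0$ this is (\ref{interior}). If $|I|=i$, then $\del_x^I\psi$ obeys (\ref{weak}), since distributional limits can be differentiated, and
\[
\cL_0\del_x^I\psi=\del_x^I\cL\psi-\del_x^IR\psi-[\del_x^I,B]\psi\in X^{k-i}_\alpha .
\]
These properties survive multiplication by a cutoff that is independent of $y$ near $y=0$. Proposition \ref{basic}(a) gives the conclusion for $|I|=i$, and with it the inductive hypothesis for $i+1$.

\subsection{The Fredholm Property}

For admissible $\alpha$, define
\[
\cD^k_\alpha=\{\psi\in X^{k+1}_\alpha(M):\ \cL\psi\in X^k_\alpha(M),\ \psi\text{ obeys (\ref{weak})}\}.
\]
By (\ref{delta}) the limit $b$ depends continuously on $\psi$ in the graph norm, so this is a Banach space.

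\begin{theorem}\label{fredholm}
For any $\varrho$ and $\fh$ and any admissible $\alpha$, the map $\cL:\cD^k_\alpha\to X^k_\alpha$ is Fredholm. If $|\lambda_0|<J_0$, then $\cL:X^{k+1}_{\lambda_0}\to X^k_{\lambda_0-1}$ is Fredholm. For $\ell\leq k$, both statements persist when each $X^n$ is replaced by the space of $\psi$ with $\del_x^I\psi\in X^{n-|I|}$ for $|I|\leq\ell$.
\end{theorem}

This contains Propositions 5.2, 5.4 and 5.6 of \cite{MW}, and the H\"older analog of the last.\footnote{In \cite[Proposition 5.8]{MW} the displayed domain is a H\"older space of negative weight with no boundary condition written into it. The condition must be included, as it is in $\cD^k_\alpha$; otherwise the kernel is infinite-dimensional already for $\varrho=0$.}

For $\psi\in\cD^k_\alpha$ and $\beta$ as in (\ref{beta}), Proposition \ref{basic}(a) and (\ref{interior}) give
\begin{equation}\label{apriori}
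\|\psi\|_{X^{k+1}_\beta}\leq C\big(\|\cL\psi\|_{X^k_\alpha}+\|\psi\|_{X^0_\alpha}\big).
\end{equation}
Choose $\beta>\alpha$. The inclusion $X^{k+1}_\beta\subset X^k_\alpha$ is then compact, so the kernel is finite-dimensional.

Next let $\chi,\tilde\chi$ be fixed cutoff functions of $y/\ep$, with $\chi=1$ near $y=0$ and $\tilde\chi=1$ on the support of $\chi$. Let $\cG_1$ be a properly supported parametrix for $\cL$ in the interior. The operator $\tilde\chi\cG_0\chi+\cG_1(1-\chi)$ maps $X^k_\alpha$ to $\cD^k_\alpha$. Since $\cG_0$ is compact on $X^k_\alpha$,
\[
\cL\big(\tilde\chi\cG_0\chi+\cG_1(1-\chi)\big)=1+y\tilde\chi R^\mu\del_\mu\cG_0\chi+\text{compact}.
\]
The middle term has norm $O(\ep)$. For small $\ep$ the right side is Fredholm, so the range of $\cL$ is closed and has finite codimension.

If $|\lambda_0|<J_0$, take $\alpha=\lambda_0-1$ and $\beta=\lambda_0$. Then (\ref{apriori}) and (\ref{auto}) show that $\cD^k_\alpha=X^{k+1}_{\lambda_0}$, which gives the second statement. Finally, Proposition \ref{tangential} shows that requiring tangential derivatives leaves the kernel unchanged and replaces the range by its intersection with the smaller target. This gives the third.

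\subsection{Expansions Of Solutions}\label{regularity}

Our last theorem corresponds to Propositions 5.3, 5.7 and 5.9 of \cite{MW}.

\begin{theorem}\label{reg}
Near a boundary point, let $\psi$ obey (\ref{weak}) and let $f$ be polyhomogeneous.
\begin{itemize}
\item[(a)] If $\cL\psi=f$ and $\psi,f\in X^0_\alpha$ for an admissible $\alpha$, then $\psi$ is polyhomogeneous.
\item[(b)] Let $\psi$ be a $C^1$ solution of (\ref{nonlinear}) for $y>0$, with $\psi=O(y^\delta)$, and let $f=O(y^\kappa)$ for an admissible $\kappa\geq-1$. Assume either that $\delta>-1/2$, or that $\delta>-1$, spin $1/2$ does not occur in $\fg$, and the $J=0$ part of $\psi_-$ is bounded. Then $\psi$ is polyhomogeneous. If $\kappa>-1$, then $\psi$ is continuous up to $y=0$, where $u\in\fh\otimes\HH$ and $v\in\fh^\perp\otimes\HH$.
\end{itemize}
\end{theorem}

The two growth rates in (b) are those allowed in \cite{MW}. By (\ref{auto}), the condition (\ref{weak}) there restricts only the $J=0$ part of $\psi_-$. Both hypotheses on that part hold if it vanishes at $y=0$ in the ordinary sense, as in \cite[\S2.4]{MW}, and both are vacuous if $\fc=0$.

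We first show that $\psi$ lies in some $\cA^\alpha$. In (a), after decreasing $\alpha$ slightly, all tangential derivatives of $f$ lie in every $X^k_\alpha$. By Proposition \ref{tangential}, so do those of $\psi$. Hence $\psi\in\cA^\alpha$; in the Sobolev case this uses Sobolev embedding in the variables $(x,\log y)$.

For (b) we use the H\"older scale, and we may assume that $\delta,\kappa<0$. After dilating $U_p$ to unit size, $y(p)^{-\delta}\psi$ is a bounded solution of a uniformly elliptic system, whose quadratic term has the bounded coefficient $y(p)^{1+\delta}$. Interior $L^p$ and Schauder estimates give $\psi\in X^k_\delta$ for all $k$. Thus $\cL_0\psi\in X^k_\alpha$ for all $\alpha<\min(2\delta,\kappa)$. We claim that
\begin{equation}\label{gain}
\psi=O(y^{\delta'})\qquad\text{for every }\delta'<\min(2\delta+1,\ \delta/2).
\end{equation}
On any block with $2\delta>-1-J$, this follows from Proposition \ref{basic}(a), applied after a cutoff. Under our hypotheses the only other case is $J=0$ with $\delta\leq-1/2$. There $\psi_-$ is bounded and lies in $X^2_\delta$, so interpolation on $U_p$ gives $y\del_x\psi_-=O(y^{\delta/2})$. Integrating $\del_y\psi_+=(\cL_0\psi)_+-B\psi_-$ from a fixed height proves (\ref{gain}) in this case too.

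By repeating (\ref{gain}) we bring $\delta$ as close to $0$ as we please. Therefore $\psi$ belongs to
\[
\cN=\bigcap_{\beta<0,\ k\geq0}X^k_\beta ,
\]
a space which is closed under products. Suppose that the tangential derivatives of $\psi$ of order less than $i$ lie in $\cN$, and that those of order $i$ lie in $y^\kappa\cN$. This is true for $i=0$. For $|I|\leq i$ we then have $\del_x^I(f+Q(\psi))\in y^\kappa\cN$, since each product has at least one factor in $\cN$. Proposition \ref{tangential}, with $\alpha$ increasing to $\kappa$, gives the same statement for $i+1$; here we use $\kappa+1\geq0$. So $\psi\in\cA^\beta$ for every $\beta<0$.

The expansion now comes from writing the equation as
\begin{equation}\label{ode}
(y\del_y-\Lambda)\psi=y\big(f-B\psi-R\psi+Q(\psi)\big),
\end{equation}
with $Q$ omitted in case (a). If $h\in\cA^{\alpha'}$ and $\alpha'\neq\lambda$, the scalar equation $(y\del_y-\lambda)w=h$ has the solution $y^\lambda\int y^{-\lambda}h\,\dd y/y\in\cA^{\alpha'}$. The integral starts at $0$ if $\alpha'>\lambda$ and at a fixed height otherwise. Any other smooth solution differs from this one by $c(x)y^\lambda$ with $c$ smooth. If $h$ is a finite expansion, then so is $w$.

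Suppose that $\psi$ is a finite expansion modulo $\cA^\alpha$. We know this for one $\alpha$, with the empty expansion, and in case (b) we can start at $\alpha=-1/2$. The right side of (\ref{ode}) is then a finite expansion modulo $\cA^{\alpha+1/2}$; for the quadratic term this uses $\psi\in\cA^{-1/2}$. Hence $\psi$ is a finite expansion modulo $\cA^{\alpha'}$ for every $\alpha'<\alpha+1/2$. By induction $\psi$ is polyhomogeneous. Each of its exponents is an indicial root or an exponent already produced on the right side of (\ref{ode}).

Finally, if $\kappa>-1$ in (b), the right side of (\ref{ode}) lies in $\cA^\ep$ for some $\ep\in(0,1/2)$. A component of $\psi$ with $\Lambda=\lambda$ therefore equals $c(x)y^\lambda$ modulo $\cA^\ep$, and (\ref{weak}) forces $c=0$ whenever $\sigma=-1$. So $\psi$ has a boundary value, and this lies in the subspace where $J=0$ and $\sigma=1$, as asserted. On the half-space, where $f=0$, this is the condition (N) used in Theorem \ref{unique}.

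\begin{thebibliography}{99}
\bibitem{Nahm} W. Nahm, ``A Simple Formalism For The BPS Monopole,'' Phys. Lett. B90 (1980) 413.
\bibitem{KW} A. Kapustin and E. Witten, ``Electric-Magnetic Duality And The Geometric Langlands Program,'' Commun. Number Theory Phys. 1 (2007) 1.
\bibitem{GW} D. Gaiotto and E. Witten, ``Supersymmetric Boundary Conditions In $\mathcal N=4$ Super Yang-Mills Theory,'' J. Stat. Phys. 135 (2009) 789.
\bibitem{Haydys} A. Haydys, ``Fukaya-Seidel Category And Gauge Theory,'' J. Symplectic Geom. 13 (2015) 151.
\bibitem{W} E. Witten, ``Fivebranes And Knots,'' Quantum Topol. 3 (2012) 1.
\bibitem{MW} R. Mazzeo and E. Witten, ``The Nahm Pole Boundary Condition,'' Contemp. Math. 621 (2014) 171, arXiv:1311.3167.
\bibitem{M} R. Mazzeo, ``Elliptic Theory Of Differential Edge Operators I,'' Comm. PDE 16 (1991) 1615.
\bibitem{MV} R. Mazzeo and B. Vertman, ``Elliptic Theory Of Differential Edge Operators II: Boundary Value Problems,'' Indiana Univ. Math. J. 63 (2014) 1911.
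\bibitem{T} C. H. Taubes, ``Lectures On The Linearized Kapustin-Witten Equations On $(0,\infty)\times Y$,'' arXiv:2008.09538.
\bibitem{MW2} R. Mazzeo and E. Witten, ``The KW Equations And The Nahm Pole Boundary Condition With Knots,'' arXiv:1712.00835.
\bibitem{T2} C. H. Taubes, ``The $\R$-Invariant Solutions To The Kapustin-Witten Equations On $(0,\infty)\times\R^2\times\R$ With Generalized Nahm Pole Asymptotics,'' arXiv:1903.03539.
\bibitem{He} S. He, ``The Expansions Of The Nahm Pole Solutions To The Kapustin-Witten Equations,'' arXiv:1808.03886.
\bibitem{Wei} A. Weinstein, ``Generalized Axially Symmetric Potential Theory,'' Bull. Amer. Math. Soc. 59 (1953) 20.
\bibitem{MS} B. Muckenhoupt and E. M. Stein, ``Classical Expansions And Their Relation To Conjugate Harmonic Functions,'' Trans. Amer. Math. Soc. 118 (1965) 17.
\bibitem{CS} L. Caffarelli and L. Silvestre, ``An Extension Problem Related To The Fractional Laplacian,'' Comm. PDE 32 (2007) 1245.
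\bibitem{S} E. M. Stein, ``Note On Singular Integrals,'' Proc. Amer. Math. Soc. 8 (1957) 250.
\bibitem{SW} E. M. Stein and G. Weiss, ``Fractional Integrals On $n$-Dimensional Euclidean Space,'' J. Math. Mech. 7 (1958) 503.
\bibitem{HX} Q. Han and J. Xie, ``Optimal Boundary Regularity For Uniformly Degenerate Elliptic Equations,'' arXiv:2411.16418.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chapter VI.
\bibitem{Taylor} M. E. Taylor, \emph{Pseudodifferential Operators} (Princeton University Press, 1981).
\bibitem{Carter} R. W. Carter, \emph{Finite Groups Of Lie Type: Conjugacy Classes And Complex Characters} (Wiley, 1985).
\end{thebibliography}

\end{document}
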